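\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\Z{\mathbb{Z}}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\tr{\operatorname{tr}}
\def\stmod{\underline{\operatorname{mod}}\,}

\begin{document}

\title{Maximal rigid objects as tilings of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coelho Sim\~oes classified the maximal rigid objects of $\D^b(KQ)/\tau\Sigma^2$ for $Q$ of type $A$. This is the stable category of a Brauer tree algebra without exceptional vertex. We extend the classification to all Brauer graph algebras: maximal rigid objects correspond to tilings of the ribbon surface by five kinds of tiles, together with a pattern on the boundary. We determine exactly which numbers of summands occur. We also treat type $D$, and so classify and count the maximal rigid objects for every representation-finite symmetric algebra not of type $E$.
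\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$. For a Dynkin quiver $Q$, write $\C(Q)$ for the orbit category $\D^b(KQ)/\tau\Sigma^2$, where $\tau$ is the Auslander--Reiten translation and $\Sigma$ the shift. It is triangulated \cite{Ke}. In type $A_n$ it is equivalent to the stable module category of any Brauer tree algebra with $n$ edges and no exceptional vertex \cite{Am,Ric}.

In a cluster category of type $A$, the maximal rigid objects are the triangulations of a polygon \cite{CCS}. Those of $\C(A_n)$ are less regular, and their number of summands varies. Coelho Sim\~oes \cite[Theorem 4.17]{CS} classified them by noncrossing bipartite graphs with loops, showed that they have at least $n-1$ summands, and counted a subfamily. Coelho Sim\~oes and Parsons \cite{CSP} recast this result in a $2n$-gon, and extended it to the maximal $m$-rigid objects of $\D^b(KA_n)/\tau\Sigma^{m+1}$ with connected endomorphism algebra. Both classifications concern type $A$ and take place in a disc.

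Our aim is to replace the tree by an arbitrary Brauer graph, and the disc by a surface of arbitrary genus with cone points. Brauer graph algebras are the symmetric special biserial algebras. Up to Morita equivalence they include the blocks with nontrivial cyclic defect group and the trivial extensions of gentle algebras (see \cite{Sch}). The main result, Theorem \ref{main}, classifies the maximal rigid objects in their stable categories, for all multiplicities and in every characteristic.

Theorem \ref{sizes} then lists the numbers of summands which occur. A graph with $n$ edges allows at most $11n/3-1$ summands, and this bound is attained for infinitely many $n$. Even for $\C(A_n)$, $n\geq3$, we obtain more than is in \cite{CS}: the maximum is $n-2+2\lfloor n/3\rfloor$, and the lower bound $n-1$ is attained only for even $n$.

The method also applies to $\C(D_r)$ (Theorem \ref{typeD}). This gives a classification and an enumeration for all representation-finite symmetric algebras of tree class $A$ or $D$. We do not treat the three remaining cases $E_6$, $E_7$ and $E_8$, each of which is a finite problem.

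Two other results are close to ours. Adachi, Aihara and Chan \cite{AAC} classified the two-term tilting complexes, hence the support $\tau$-tilting modules, over Brauer graph algebras. These modules satisfy a stronger condition than rigidity and have at most $n$ summands. Chang \cite{Ch} described the maximal rigid modules over gentle algebras by dissections of surfaces and read off their number of summands from the tiles. The idea of representing string modules by curves is also well established \cite{BCS}. We use the ribbon surface as in \cite{MS,OZ} and coverings as in \cite{GSS,As2}.

Sections \ref{secmodel} and \ref{secext} set up the geometric model and describe rigidity in it. Section \ref{secclass} contains the classification. As in \cite{CS}, we first set aside some of the summands, but we remove both borders of the Auslander--Reiten quiver rather than one. Maximality then splits into a condition on the boundary and an independent condition on each tile. Section \ref{secsize} deals with the number of summands, Section \ref{secD} with type $D$, and Section \ref{seccount} with enumeration.

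\section{A geometric model for Brauer graph algebras}\label{secmodel}

Modules are finite dimensional right modules, paths are composed from left to right, and $\Ext$ means $\Ext^1$. An object $T$ is \textit{rigid} if it is basic and $\Ext(T,T)=0$. It is \textit{maximal rigid} if moreover it is not a proper summand of a rigid object. Its number of indecomposable summands is $|T|$. For a basic selfinjective algebra $A$, the maximal rigid modules are the modules $A\oplus T$ with $T$ maximal rigid in $\stmod A$.

\subsection{The polygon}
Let $k\geq2$. Label the vertices of a $2k$-gon by $\Z/2k$ and colour them by parity. A \textit{diagonal} is a pair of vertices of different colours, and the diagonals $\{x,x+1\}$ are called \textit{short}. Intervals such as $(x,y]$ refer to the cyclic order.

Sending the object $[i,j]$ of \cite{CS} to $\{2i,2j-1\}$ identifies the indecomposable objects of $\C(A_k)$ with the diagonals; this is the model used in \cite[Section 1]{CSP}. The shift is the rotation $x\mapsto x+1$, and the short diagonals form the two borders of the Auslander--Reiten quiver. Let $Y=\{y_1,y_2\}$ and $Z=\{z_1,z_2\}$, where $y_i$ and $z_i$ have the same colour. By \cite[Lemma 3.1]{CS}, $\Hom(Y,Z)\neq0$ if and only if
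\begin{equation}\label{hom}
y_1\in(z_2,z_1]\quad\text{and}\quad y_2\in(z_1,z_2].
\end{equation}
In particular, $\Hom(\{x,x+1\},Z)\neq0$ if and only if $x\in Z$.

\subsection{The algebra and the surface}
A \textit{Brauer graph} $\Gamma$ is a finite connected graph with $n\geq1$ edges, with a cyclic order on the half-edges at each vertex $v$, and with multiplicities $m_v\geq1$. Loops and multiple edges are allowed. A \textit{corner} is a pair consisting of a half-edge and its successor, so there are $2n$ corners.

The algebra $A=A_\Gamma$ is given by the quiver whose vertices are the edges of $\Gamma$ and whose arrows are the corners. For a half-edge $a$, let $C_a$ be the cycle starting at $a$ and going once around its vertex. For each edge, with halves $a$ and $a'$ at vertices $v$ and $v'$, we impose $C_a^{m_v}=C_{a'}^{m_{v'}}$. We also impose $xy=0$ whenever $x$ ends at one half of an edge and $y$ starts at the other half. In this situation we write $x=y+1$.

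The module $H_x=xA$ is uniserial, and the kernel of its projective cover is $H_{x-1}$. Thus $\Sigma H_x=H_{x+1}$; this is Green's walk \cite{Gr}. We exclude $A=K[t]/(t^2)$, whose stable category has no nonzero rigid object.

Thicken $\Gamma$ to a compact oriented surface $S$. Put one \textit{marked point} on $\partial S$ in each corner, so that $x+1$ is the marked point following $x$ along the boundary. Each vertex with $m_v>1$ is a \textit{cone point} of order $m_v$. A boundary component with only one marked point is called a \textit{hole}.

A path in $S$ between marked points retracts to a walk in $\Gamma$. We call the path \textit{odd} or \textit{even} according to the length of this walk. Parity is additive, and is invariant under all homotopies in $S$ fixing the endpoints, including those passing over cone points. The boundary path from $x$ to $x+d$ has the parity of $d$.

\subsection{The universal cover}
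Let $\wt S\to S$ be the universal orbifold cover, with group $G$. The preimage $\wt\Gamma$ of $\Gamma$ is a locally finite tree with at least two edges, and $G$ acts freely away from its vertices. The tree $\wt\Gamma$, with all multiplicities one, defines a locally bounded category $\wt A$, and $\wt A\to A$ is a Galois covering with group $G$ (cf.\ \cite{GSS,As2}).

Colour the vertices of $\wt\Gamma$ properly with two colours, and give each marked point of $\wt S$ the colour of its vertex. The marked points are cyclically ordered, because any finitely many of them are corners of a finite subtree, whose surface is a disc. We define diagonals of $\wt S$ as for the polygon. A path in $S$ avoiding the cone points is odd exactly when the ends of a lift form a diagonal.

The group $G$ acts freely on diagonals. Indeed, if $g$ fixes a diagonal, then $g^2=1$. So $g$ fixes a point of the tree, which is a vertex unless $g=1$. Hence $g$ preserves colours and fixes both ends of the diagonal, and therefore $g=1$.

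\begin{prop}\label{cover}
For an $\wt A$-module $M$, put $\partial M=\{x\mid \Ext(H_{x+1},M)\neq0\}$. Then $\partial$ is a $G$-equivariant bijection from the isomorphism classes of indecomposable nonprojective $\wt A$-modules to the diagonals. For two such modules, $\Ext(M,N)\neq0$ if and only if $Y=\partial M$ and $Z=\partial N+1$ satisfy \eqref{hom}.
\end{prop}

\begin{proof}
First consider a finite tree $\Delta$ with $k\geq2$ edges and multiplicities one. There is a triangle equivalence $\stmod A_\Delta\simeq\C(A_k)$ by \cite{Ric,Am}. The projective module $P$ at a pendant edge is uniserial. Its radical is one of the $H_x$, and the almost split sequence starting there has just one nonprojective middle summand, namely $\operatorname{rad}P/\operatorname{soc}P$. So this $H_x$ is a short diagonal. Since $\Sigma H_x=H_{x+1}$, we can identify the corners of $\Delta$ with the vertices of the $2k$-gon so that $H_x=\{x,x+1\}$ for all $x$. As $\Ext(H_{x+1},M)=\underline{\Hom}(H_x,M)$, the diagonal of $M$ is $\partial M$. This gives the bijection and the description of $\Ext$ for $\Delta$.

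Now let $\Delta$ be a finite subtree of $\wt\Gamma$. Call an edge of $\Delta$ \textit{inner} if all edges of $\wt\Gamma$ meeting it lie in $\Delta$. The modules supported on inner edges are the same for $\wt A$ and $A_\Delta$. They are closed under extensions in both module categories, so their $\Ext$-groups agree. Over either algebra, $\Ext(H_{x+1},M)\neq0$ requires an arrow between the supports of the two modules. Hence $\partial M$ may be computed in any $\Delta$ containing a large enough neighbourhood of the support of $M$. Equivariance is clear from the definition, so only surjectivity remains.

Given a diagonal $X=\{x_1,x_2\}$, let $\pi$ be the path in $\wt\Gamma$ between the vertices of $x_1-1$ and $x_2-1$. Choose $\Delta$ containing a large neighbourhood of $\pi$, and let $M$ be the $A_\Delta$-module with diagonal $X$. No nonzero map from an indecomposable nonprojective module to a simple module factors through a projective. Therefore the diagonal of the simple module at an edge $e$ consists of the two arrows $z_1,z_2$ ending at $e$. For the same reason, if this simple module occurs in the top of $M$, then \eqref{hom} shows that one of $x_1-1,x_2-1$ lies in $[z_1,z_2)$ and the other in $[z_2,z_1)$. These intervals are the sets of corners on the two sides of $e$, so $e$ lies on $\pi$. Thus $M$ is a quotient of a sum of projectives at edges of $\pi$. It is supported on inner edges, and so is an $\wt A$-module with $\partial M=X$.
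\end{proof}

\section{Extensions in the geometric model}\label{secext}

Two diagonals \textit{cross} if their four ends are distinct and alternate in the cyclic order. They are \textit{compatible} if $\Ext$ vanishes in both directions between the corresponding modules. For polygons, the next lemma is the case $m=1$ of the rigidity criterion in \cite[Section 2]{CSP}.

\begin{lemma}\label{compatible}
Two diagonals $X$ and $Y$ are incompatible if and only if one of the following holds:
\begin{enumerate}
\item they cross;
\item they have no common end, and an end of $X$ is adjacent to an end of $Y$;
\item they are distinct short diagonals with a common end.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the ends so that $x_i$ and $y_i$ have different colours. By Proposition \ref{cover}, $\Ext(Y,X)\neq0$ exactly when
\[
\bigl(y_1\in(x_2,x_1)\text{ or }y_1=x_1+1\bigr)\quad\text{and}\quad\bigl(y_2\in(x_1,x_2)\text{ or }y_2=x_2+1\bigr).
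\]
Suppose this holds and the diagonals do not cross. By symmetry we may assume $y_1=x_1+1$. If there is no common end, we have (2). Otherwise $y_1=x_2$ or $y_2=x_1$. Either equality forces $y_2=x_2+1$, and we have (3).

Conversely, we may interchange $X$ and $Y$, and also the two indices. In (1) we may then assume that the cyclic order is $x_1,y_2,x_2,y_1$. In (2), without a crossing, we may assume $y_1=x_1+1$, and then $y_2\in(x_1,x_2)$. In (3) we may assume $Y=X+1$. In each case $\Ext(Y,X)\neq0$.
\end{proof}

An \textit{arc} is an \emph{odd} path in $S$ between two marked points, possibly equal, whose interior is simple and avoids the boundary and the cone points. Arcs are taken up to isotopy through such paths. An \textit{arc system} is a set of arcs which can be drawn with disjoint interiors; its size is bounded in terms of $S$ and its marked and cone points. The arc $s_x$ running along the boundary from $x$ to $x+1$ is \textit{short}, and all other arcs are \textit{long}.

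\begin{lemma}\label{lifting}
Lifting gives a bijection between arc systems and $G$-stable sets of pairwise noncrossing diagonals, under which arcs correspond to orbits.
\end{lemma}

\begin{proof}
The lifts of an arc system have disjoint interiors, so their diagonals do not cross. For the converse, give $S$ a hyperbolic orbifold metric with strictly convex boundary, and draw diagonals as geodesic segments. The segments of a $G$-stable noncrossing set have disjoint interiors. If one of them, $X$, passed through a fixed point of some $g\neq1$, it would meet $gX\neq X$ there. Hence the segments project to an arc system.

Finally, an arc $\gamma$ is isotopic to the geodesic arc $\gamma'$ with the same diagonals, by the usual removal of bigons \cite[Section 1.2]{FM}. Cone points do not obstruct this. An innermost disc in $\wt S$ bounded by a piece of a lift of $\gamma$ and a piece of a lift of $\gamma'$ has trivial stabiliser, because $G$ acts freely on diagonals. So its interior embeds in $S$ and contains no cone point.
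\end{proof}

\begin{prop}\label{rigid}
The rigid objects of $\stmod A$ correspond bijectively to the arc systems $T$ such that, for every marked point $x$,
\begin{enumerate}
\item[(R1)] $x$ and $x+1$ are not both endpoints of arcs of $T\setminus\{s_x\}$;
\item[(R2)] $s_{x-1}$ and $s_x$ are not both in $T$.
\end{enumerate}
The indecomposable summands correspond to the arcs.
\end{prop}

\begin{proof}
Every indecomposable nonprojective $A$-module is a string or band module over $A/\operatorname{soc}A$ \cite{BR}. Band modules have self-extensions. Strings lift to $\wt A$, so every string module is of the form $FM$, where $F$ is the push-down functor and $M$ is indecomposable nonprojective. The group $G$ acts freely on the isomorphism classes of such $M$. By covering theory \cite[Section 3]{Ga}, each $FM$ is indecomposable nonprojective, $FM\cong FN$ if and only if $N\cong gM$ for some $g$, and
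\[
\Ext_A(FM,FN)\cong\bigoplus_{g\in G}\Ext_{\wt A}(M,gN).
\]
So rigid objects correspond to $G$-stable sets of pairwise compatible diagonals.

Apply Lemma \ref{compatible}. Case (1) is dealt with by Lemma \ref{lifting}, and case (3) gives (R2). Two diagonals containing $\tilde x$ and $\tilde x+1$ respectively, and both different from $\{\tilde x,\tilde x+1\}$, have no common end, because of the colours. Hence case (2) gives (R1) when $x$ is not on a hole. When $x$ is on a hole, cases (2) and (3) together forbid all arcs ending at $x$, and so do (R1) and (R2).
\end{proof}

From now on we identify rigid objects with their arc systems.

\section{Classification of maximal rigid objects in $\stmod A$}\label{secclass}

\begin{remark}\label{small}
If $\Gamma$ is a single loop, both boundary components are holes. If $\Gamma$ is a tree with one or two edges, every arc joins adjacent marked points. Proposition \ref{rigid} then shows that there is no nonzero rigid object when $n=1$, and that for a tree with two edges the maximal rigid objects are the four short arcs. \emph{From now on, $n\geq2$ and $\Gamma$ is not a tree with two edges.}
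\end{remark}

We shall construct arcs in two ways. First, let $\beta$ be a simple path from a marked point $z$ to an interior point of an arc $\gamma$, with interior disjoint from $\gamma$. Follow $\beta$, and then run alongside $\gamma$ to either of its ends. Since $\gamma$ is odd, exactly one of these two paths is odd. We say that this arc is obtained by \textit{sliding} $\beta$ along $\gamma$. Secondly, if $\Gamma$ is not bipartite, then there is an arc from any marked point to itself, obtained by joining that point to a simple closed curve following an odd cycle of $\Gamma$.

\subsection{Isolated points and short arcs}
Let $T$ be rigid. Write $L$ for its set of long arcs and $V$ for the set of their endpoints. A marked point is \textit{isolated} if no arc of $T$ ends there. A marked point $x$, not on a hole, is \textit{available} if no arc of $T\setminus\{s_x\}$ ends at $x+1$ and no arc of $T\setminus\{s_{x-1}\}$ ends at $x-1$. Short arcs cross nothing, so Proposition \ref{rigid} gives the following.

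\begin{remark}\label{available}
\begin{enumerate}
\item The points of $V$ are available, and their neighbours are not.
\item An arc which does not cross $L$ and has available, nonadjacent endpoints is long, and its union with $T$ is rigid.
\item If $s_x\in T$ has no end in $V$, then both of its ends are available.
\end{enumerate}
\end{remark}

\begin{lemma}\label{long}
If $T$ is maximal rigid, then $L\neq\emptyset$ and every available point lies in $V$.
\end{lemma}

\begin{proof}
Suppose $L=\emptyset$. By maximality, no arc has available, nonadjacent endpoints. Every boundary component other than a hole has two consecutive available points: the ends of a short arc of $T$ if it carries one, and any two consecutive points otherwise. There is such a component, since $2n$ holes would give $1-n\leq\chi(S)\leq2-2n$.

An arc from an available point to itself is excluded, so $\Gamma$ is bipartite and there are no holes. Suppose that there are two boundary components, with available points $x,x+1$ and $y,y+1$ respectively, or that $T$ contains two short arcs $s_x$ and $s_y$. Sliding a path from $x$ along $s_y$ then gives an excluded arc. So there is one boundary component, with $2n$ marked points, and $T\subseteq\{s_x\}$ for some $x$. The only bipartite graph with two edges and one boundary component is the tree, so $n\geq3$. But now the arc along the boundary from $x$ to $x+3$ has available, nonadjacent endpoints, a contradiction.

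Thus $L\neq\emptyset$. If $z\notin V$ were available, we could follow a simple path from $z$ until it first meets $L$, and slide it. By Remark \ref{available}, the resulting arc could be added to $T$.
\end{proof}

\begin{definition}
A \textit{block} is either a single marked point, called its \textit{base}, or a short arc with one end chosen as its base. A \textit{pattern} is a set of pairwise disjoint blocks such that:
\begin{enumerate}
\item[(P1)] a boundary component carries a block if and only if it is not a hole;
\item[(P2)] between a block and the next block along the boundary, which may be the same block, there are exactly one or two marked points;
\item[(P3)] if there are two, then both blocks are short arcs.
\end{enumerate}
\end{definition}

\begin{prop}\label{pattern}
The following are equivalent for a rigid object $T$.
\begin{enumerate}
\item Every available point lies in $V$, and no short arc can be added to $T$.
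\item There is a pattern whose short arcs are those of $T$ and whose set of bases is $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). The short arcs of $T$ are disjoint by (R2). Each has at most one end in $V$ by (R1), and at least one by Remark \ref{available}(3). So the points which are not isolated fall into blocks with set of bases $V$. By (R1), consecutive blocks are separated by an isolated point. Away from the holes, an isolated point whose neighbours are isolated would be available. This proves (P1) and (P2). If a block is a single point $x$, and $x+1,x+2$ are isolated, then $T\cup\{s_x\}$ satisfies (R1) and (R2), contrary to (1). Together with its mirror image, this proves (P3).

Assume (2), and consider a marked point outside $V$ and not on a hole. Either it is the second end of a short arc, and so a neighbour of a point of $V$, or it is an isolated point next to a block. In neither case is it available.

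Suppose $s_x\notin T$ and $T\cup\{s_x\}$ is rigid. Then $x$ is not on a hole. By (P2), one of $x,x+1$ is isolated in $T$, and by symmetry we may assume that $x+1$ is. Condition (R1) for $T\cup\{s_x\}$ at $x+1$ shows that $x+2$ is isolated too. By (P1)--(P3), $x$ lies on a short arc of $T$. This contradicts (R2).
\end{proof}

\subsection{Tilings}
Let $V$ be the set of bases of a pattern. It divides the boundary components other than the holes into \textit{segments}, each of length at least two. In particular, all arcs with endpoints in $V$ are long. Cutting $S$ along a system of such arcs gives pieces which we call \textit{tiles}. The sides of a tile are arcs and segments, and one arc may provide two sides of the same tile.

\begin{definition}
A \textit{$V$-tiling} is an arc system with endpoints in $V$, each of whose tiles is of one of the following types:
\begin{enumerate}
\item[(I)] a bigon bounded by an arc and an odd segment;
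\item[(II)] a triangle bounded by two arcs and an even segment;
\item[(III)] a quadrilateral bounded by four arcs;
\item[(IV)] a bigon bounded by two arcs, containing one cone point;
\item[(V)] a monogon bounded by an arc, surrounding one hole.
\end{enumerate}
The tiles contain no cone points or holes other than those mentioned.
\end{definition}

Every vertex of these tiles lies on an arc. So every point of $V$ is an endpoint of an arc of the tiling.

\begin{prop}\label{tiles}
A nonempty arc system $L$ with endpoints in $V$ is maximal among such systems if and only if it is a $V$-tiling.
\end{prop}

\begin{proof}
Two isotopic arcs with disjoint interiors are parallel, that is, they bound a bigon without cone points or holes. Hence $L$ is maximal if and only if each tile has the following property:
\begin{enumerate}
\item[$(*)$] every odd simple path in the tile between its vertices, avoiding the cone points, is parallel to a side which is an arc.
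\end{enumerate}
The five types satisfy $(*)$. In types I--III, the other paths are contractible loops, paths parallel to an even segment, and diagonals of a quadrilateral, and these are even. In type IV, loops are even, and the two simple paths joining the two vertices are parallel to the sides. In type V, the only noncontractible simple loop is parallel to the side.

Conversely, let $t$ be a tile satisfying $(*)$. As $L\neq\emptyset$, some side $\gamma$ of $t$ is an arc.

\textbf{Case 1:} $t$ contains a hole. A loop at a vertex of $t$ enclosing only this hole is odd. By $(*)$, $t$ is of type V.

\textbf{Case 2:} $t$ contains a cone point. Push a copy of $\gamma$ over it. The new path is odd, and together with $\gamma$ it bounds a bigon containing only this cone point. By $(*)$, $t$ is of type IV.

\textbf{Case 3:} $t$ contains neither, and is not a disc. Every boundary component of $t$ has a vertex. So there is a nonseparating simple path from a vertex to the midpoint of $\gamma$, coming from another boundary component or passing around a handle. Sliding it along $\gamma$ gives an odd nonseparating path, contrary to $(*)$.

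\textbf{Case 4:} $t$ is a polygon with $q$ sides and no cone point. The number of odd sides is even, so $q\geq2$. By $(*)$, every path joining two nonconsecutive vertices of $t$ is even. If $q\geq5$, some vertex is joined to both ends of $\gamma$ by such paths, which is impossible since $\gamma$ is odd. If $q=4$, all sides have the parity of $\gamma$. If $q=3$, exactly two sides are odd, and the third is a segment. In both cases $(*)$ shows that the odd sides are arcs, so $t$ is of type III or II. If $q=2$, the second side is a segment, as distinct arcs of $L$ are not isotopic. So $t$ is of type I.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\Gamma$ be a Brauer graph with arbitrary multiplicities, other than those settled in Remark \ref{small}. The maximal rigid objects of $\stmod A_\Gamma$ are in bijection with the pairs $(P,L)$, where $P$ is a pattern, with set of bases $V$, and $L$ is a $V$-tiling. The summands of the object are the arcs of $L$ and the short arcs of $P$.
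\end{thm}

\begin{proof}
A maximal rigid object determines a pattern by Lemma \ref{long} and Proposition \ref{pattern}. By Remark \ref{available}, its long arcs form a maximal arc system with endpoints in $V$. This is a $V$-tiling by Proposition \ref{tiles}.

Conversely, let $T$ be the arc system given by a pair $(P,L)$. Its long arcs are those of $L$, and their set of endpoints is $V$, so $T$ determines the pair. If $x$ and $x+1$ are both endpoints of arcs of $T$, then $s_x$ is a block by (P2), and one of its ends lies on no other arc. So (R1) holds. The blocks are disjoint and avoid the holes, so (R2) holds, and $T$ is rigid.

By Proposition \ref{pattern}, no short arc can be added to $T$. A long arc which could be added would have available endpoints. These lie in $V$ by the same proposition, so Proposition \ref{tiles} excludes such an arc.
\end{proof}

\begin{remark}\label{exists}
A pattern admits a tiling if and only if some arc has both ends in $V$. This fails only when $\Gamma$ is bipartite and all bases lie at vertices of the same colour. Note also that the classification depends on the multiplicities only through the set of vertices with $m_v>1$.
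\end{remark}

\subsection{Examples}
For a tree with multiplicities one, $S$ is a $2n$-gon and only types I--III occur. This is the situation of \cite[Theorem 4.17]{CS}. For $n=6$, the quadrilateral with vertices $0,3,6,9$, together with $s_0,s_3,s_6,s_9$, is a maximal rigid object with eight summands.

Now let $\Gamma$ be a triangle with multiplicities one. In characteristic two, $A_\Gamma$ is the group algebra of the alternating group of degree four. The surface is an annulus with three marked points on each boundary component. A pattern has one short arc and one isolated point on each component. A tiling consists of the two loops parallel to the boundary and one arc joining the two bases, which provides two opposite sides of a quadrilateral. There are infinitely many maximal rigid objects, each with five summands.

\section{The number of summands}\label{secsize}

Let $c$ be the number of cone points and $h$ the number of holes. Let $\chi=\chi(S)$, which is the number of vertices of $\Gamma$ minus $n$. Put
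\[
\nu=n+c-h-2\chi,\qquad \mu(p)=p-2\lceil p/3\rceil .
\]
A segment of a pattern has \textit{type} $(i,s)$ if it contains $i$ isolated points and $s$ short arcs. Here $i\in\{1,2\}$ and $s\in\{0,1,2\}$, and the length is $1+i+s$. The segment is \textit{full} if $s\geq i$. Write $\eps(P)$ for the number of full segments of $P$.

\begin{prop}\label{formula}
The maximal rigid object $T$ given by $(P,L)$ has $|T|=\nu+\eps(P)$.
\end{prop}

\begin{proof}
Let $t_1,t_2,t_3$ be the numbers of tiles of types I, II, III. Then $t_1$ is the number of odd segments, and $t_1+t_2=|V|$. Counting sides and computing the Euler characteristic, we find
\[
2|L|=t_1+2t_2+4t_3+2c+h,\qquad \chi=-|L|+|V|+t_3+c .
\]
Eliminating $t_3$ gives $|L|=|V|+t_1/2+c-h/2-2\chi$.

Give a segment of type $(i,s)$ the weight $1+s$ if it is even, and $3/2+s$ if it is odd. Checking the six types, we see that the weight is half the length, plus one if the segment is full. The lengths add up to $2n-h$. Therefore
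\begin{equation}\label{weights}
|V|+t_1/2+(|T|-|L|)=(2n-h)/2+\eps(P),
\end{equation}
and the formula follows.
\end{proof}

\begin{lemma}\label{circle}
Consider patterns on one boundary component with $p\geq2$ marked points.
\begin{enumerate}
\item The values of $\eps$ are $0,\dots,\mu(p)$ if $p$ is even, and $1,\dots,\mu(p)$ if $p$ is odd.
\item Let $p\geq6$ be even. On patterns with an odd segment, the values of $\eps$ are $1,\dots,\mu(p)$ if $4$ divides $p$, and $2,\dots,\mu(p)$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A full segment has length at least three. So $\eps\leq\lfloor p/3\rfloor$, which equals $\mu(p)$ unless $p=3q+1$. In that case $\mu(p)=q-1$. If we had $\eps=q$, there would be exactly $q$ segments, one of type $(1,2)$ and the others of type $(1,1)$. This would put $q+1$ short arcs in $q$ blocks. Hence $\eps\leq\mu(p)$ in all cases.

For $0\leq j\leq\mu(p)$ with $j\equiv p\pmod2$, take $j$ segments of type $(1,1)$, each beginning with its short arc, and $(p-3j)/2$ of type $(1,0)$. For $1\leq j<\mu(p)$ with $j\not\equiv p\pmod 2$, take $j-1$ such segments of type $(1,1)$, then one of type $(1,2)$, then $(p-3j-1)/2\geq1$ of type $(1,0)$. These patterns have $\eps=j$, and they have an odd segment if $j\geq2$. Note that $\mu(p)\equiv p\pmod 2$.

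The only odd type which is not full is $(2,0)$. By (P3), if a segment with $i=2$ does not end with a short arc, then the next segment begins with one. So a segment of type $(2,0)$ is followed by a possibly empty run of segments of type $(2,1)$, and then by a full segment beginning with a short arc. The mirror statement holds in the other direction. In particular, a pattern with an odd segment has $\eps\geq1$. This completes (1).

It remains to consider $\eps=1$ in (2). There are at least two odd segments, so one has type $(2,0)$. The two runs leaving it end at the unique full segment, which must be odd and so has type $(2,2)$. Thus $p=3+5+4q$ for some $q\geq0$. Conversely, for each $q\geq 0$ there is such a pattern: take a segment of type $(2,0)$, then $q$ of type $(2,1)$ beginning with their short arcs, then one of type $(2,2)$.
\end{proof}

\begin{thm}\label{sizes}
Let $p_1,\dots,p_b$ be the numbers of marked points on the boundary components which are not holes. If $\Gamma$ is bipartite and $b=1$, put $\lambda=1$ for even $n$ and $\lambda=2$ for odd $n$. Otherwise, let $\lambda$ be the number of odd $p_j$. Then $\stmod A_\Gamma$ has a maximal rigid object with $d$ summands if and only if
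\[
\nu+\lambda\ \leq\ d\ \leq\ \nu+\mu(p_1)+\dots+\mu(p_b).
\]
\end{thm}

\begin{proof}
By Proposition \ref{formula}, we need the values of $\eps$ on the patterns which admit a tiling. These patterns are described in Remark \ref{exists}. If $\Gamma$ is not bipartite, every pattern admits a tiling. If $\Gamma$ is bipartite and $b\geq2$, every pattern does so after rotating it, if necessary, by one step on one component; this does not change $\eps$. In both cases we apply Lemma \ref{circle}(1) to each component. If $\Gamma$ is bipartite and $b=1$, then $p_1=2n\geq6$, and a tiling exists exactly when some segment is odd. So Lemma \ref{circle}(2) applies.
\end{proof}

\begin{cor}
\begin{enumerate}
\item For $n\geq3$, the numbers of summands of maximal rigid objects in $\C(A_n)$ are the integers from $2\lceil n/2\rceil-1$ to $n-2+2\lfloor n/3\rfloor$.
\item For every Brauer graph with $n$ edges, a rigid object of the stable category has at most $11n/3-1$ summands. The bound is attained when the graph is a one-vertex triangulation of a closed oriented surface, with multiplicity greater than one.
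\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $\nu=n-2$ and $\mu(2n)=2\lfloor n/3\rfloor$. Statement (2) is clear for the graphs of Remark \ref{small}. For any other graph, with $w$ vertices, we have $\nu\leq3n+c-2w\leq3n-1$ and $\sum\mu(p_j)\leq2n/3$. All these inequalities are equalities for the triangulations in the statement.
\end{proof}

\section{Type $D$}\label{secD}

For odd $N\geq3$, let $S_N$ be the annulus with a hole and with $N$ marked points on the other boundary component. It is the surface of a loop with $(N-1)/2$ pendant edges on one side and multiplicities one, so Theorem \ref{main} applies to it. Its arcs not ending on the hole are the arcs $[x,x+\ell]$ parallel to the boundary, with $\ell\leq N$ odd. Those with $\ell=N$ are loops around the hole. Any two loops cross, and every tiling contains one.

Fix $r\geq4$ and put $k=2r-3$. The half turn $\sigma$ of the $2k$-gon reflects the Auslander--Reiten quiver $\Z A_k/\tau^k$ of $\C(A_k)$ in its middle row, which consists of the diameters. The quiver $\Z D_r/\tau^k$ of $\C(D_r)$ arises by identifying $X$ with $\sigma X$ and doubling the middle row. We may therefore draw the indecomposable objects in a punctured $k$-gon, as Schiffler \cite{Sf} does for the cluster category. They are the arcs $[x,x+\ell]$ with $\ell<k$ odd, and two \textit{radii} from each marked point to the puncture.

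Let $\phi$ interchange the two radii at each point. As $k$ is odd, $\rho=\tau^{-1}\phi$ permutes the $2k$ radii cyclically, and $\rho^k=\phi$. Choose a radius $R_0$ at $0$, and put $R_u=\rho^uR_0$ for $u\in\Z/2k$. This radius ends at $2u\in\Z/k$. We count radii among the long arcs in (R1) and in the definitions of $L$ and $V$.

\begin{lemma}\label{rigidD}
A set of arcs and radii is rigid in $\C(D_r)$ if and only if it has no crossings, satisfies \textup{(R1)} and \textup{(R2)}, and its set of radii is of one of the forms
\[
\{R_u,R_{u+k}\},\qquad\{R_{u_1},\dots,R_{u_l}\}\quad\text{with } l\geq0,\ u_1<\dots<u_l\leq u_1+r-3 .
\]
\end{lemma}

\begin{proof}
The dimensions of Hom-spaces in $\D^b(KD_r)$ depend only on the Auslander--Reiten quiver, so we may assume $\operatorname{char}K\neq2$. For suitable orientations, $KD_r$ is then Morita equivalent to the skew group algebra of $KA_k$ under the reflection \cite{RR}. An arc is induced from a diagonal $X$ and restricts to $X\oplus\sigma X$, while a radius restricts to its diameter. Induction and restriction are adjoint on both sides. Summing over $\tau^k$-orbits, we see that the arc of $X$ is compatible with an object exactly when $X$ is compatible with the restriction of that object. For pairs involving an arc, Lemma \ref{compatible} therefore gives the absence of crossings, (R1) and (R2).

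For a vertex $R$ on one of the two rows of radii in $\Z D_r$, knitting shows that $\Hom(R,-)$ is nonzero on these rows exactly at $(\tau^{-1}\phi)^jR$ for $0\leq j\leq r-2$. On the radii we have $\tau^{-1}=\rho^{k+1}$. By the Auslander--Reiten formula, $\Ext(R_{u'},R_u)\neq0$ if and only if $u'-u\in\{k+1,\dots,k+r-1\}$. Thus $R_u$ and $R_{u'}$ are compatible exactly when
\begin{equation}\label{radii}
u'-u\in\{0,\pm1,\dots,\pm(r-3),k\}\subset\Z/2k .
\end{equation}
Since $2(r-3)<k$, the pairwise compatible sets of radii are those listed. Their endpoints are never adjacent, so (R1) imposes no further condition on pairs of radii.
\end{proof}

In the second form, with $l\geq2$, the radii cut the disc into sectors. Exactly one sector has odd length, and this length is at least three. Conversely, a set of endpoints with this property comes from exactly two compatible sets of radii of this form, which are interchanged by $\phi$. We call these its two \textit{labellings}.

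\begin{thm}\label{typeD}
The maximal rigid objects of $\C(D_r)$ are obtained, each exactly once, by taking the short arcs of a pattern $P$ on $k=2r-3$ points, with set of bases $V$, together with one of the following:
\begin{enumerate}
\item a $V$-tiling of $S_k$, with its loop replaced by the two radii at the same point;
\item a dissection of the punctured disc by arcs and at least two radii, with boundary endpoints in $V$, together with one of the two labellings. One tile must be a triangle bounded by two radii and an arc. All other tiles must be of type \textup{I}, \textup{II} or \textup{III}, with radii counted as arcs.
\end{enumerate}
Such an object has $r-1+\eps(P)$ summands. The numbers which occur are the integers from $r$ to $r-2+2\lfloor r/3\rfloor$.
\end{thm}

\begin{proof}
By Lemma \ref{rigidD}, compatibility of arcs is the same as in $S_k$, and an arc is compatible with a radius at $x$ exactly when it is compatible in $S_k$ with the loop at $x$. Let $T$ be rigid. If it has no radius, it is not maximal in $S_k$, since it has no loop. So an arc or a radius can be added. If its only radius is $R_u$, then $R_{u+k}$ can be added. If it contains both $R_u$ and $R_{u+k}$, no further radius can be added, and $T$ is maximal exactly when the corresponding system in $S_k$ is maximal. This gives (1).

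Suppose now that the radii of $T$ end at $x_1<\dots<x_l\leq x_1+k-3$, where $l\geq2$ and all differences $x_j-x_1$ are even. The arc $\omega=[x_l,x_1+k]$ has its ends in $V$ and crosses nothing in $T$. So it belongs to $T$ if $T$ is maximal, and we assume that $\omega\in T$.

Remove the triangle bounded by $\omega$ and the radii at $x_l$ and $x_1$. Two discs remain: the one cut off by $\omega$, and the union of the even sectors. In the latter, regard the puncture as a boundary vertex of colour opposite to that of $x_1$. No radius can be added at any $x_j$, or across $\omega$. A radius at another point $y\in(x_1,x_l)$ has a label compatible with the given radii if and only if $y-x_1$ is even, and this label is unique.

Hence the objects which can be added to $T$ are exactly the new odd paths in these two discs which cross nothing and preserve (R1) and (R2). This is the rule used in Section \ref{secclass}. The last paragraph of the proof of Lemma \ref{long} and Case 4 of Proposition \ref{tiles} take place in a single tile, and Proposition \ref{pattern} uses only (R1) and (R2). So, as in Theorem \ref{main}, $T$ is maximal if and only if its short arcs and $V$ form a pattern and the tiles in both discs have types I--III.

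Conversely, in any dissection as in (2), a tile of type II or III at the puncture spans an even sector. The exceptional triangle spans an odd sector, of length at least three. So the two labellings exist and give rigid objects of the form just considered. This completes the classification.

For $S_k$ we have $\nu=r-2$, so $|T|=r-1+\eps(P)$ in case (1). In case (2), counting sides and using Euler's formula gives
\[
2|L|=t_1+2t_2+4t_3+3,\qquad |L|=|V|+t_3+1 .
\]
Hence $|L|=|V|+(t_1+1)/2$. Now \eqref{weights}, with total length $k$, gives the same value of $|T|$. Every pattern occurs in case (1). The range follows from Lemma \ref{circle}(1), since $\mu(2r-3)=2\lfloor r/3\rfloor-1$.
\end{proof}

A basic connected nonsimple representation-finite symmetric algebra is either a Brauer tree algebra, or has tree class $E_6$, $E_7$ or $E_8$, or has stable Auslander--Reiten quiver $\Z D_r/\tau^N$ with $N=2r-3$ or $3N=2r-3$ (see \cite{As1,Sk}). Section \ref{secclass} covers the first case. The last case, which includes the nonstandard algebras, is as follows.

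\begin{cor}\label{symmetric}
Let $B$ be a symmetric algebra with stable Auslander--Reiten quiver $\Z D_r/\tau^N$. If $N=2r-3$, the maximal rigid objects of $\stmod B$ are described by Theorem \ref{typeD}. If $3N=2r-3$, they are in bijection with the pairs $(P,L)$ of Theorem \ref{main} for the annulus $S_N$.
\end{cor}

\begin{proof}
There is a covering functor from the mesh category of $\Z D_r$ to the category of indecomposables in $\stmod B$ \cite{Rie}. By the Auslander--Reiten formula, rigid objects of $\stmod B$ therefore correspond to $\tau^N$-stable rigid objects of $\C(D_r)$. This settles the case $N=k$.

Let $k=3N$. On radii, $\tau^N=\rho^{2N}$, and $r-3<2N<k$. By \eqref{radii}, no radius occurs in a $\tau^N$-stable rigid object. We are left with the compatible sets of diagonals of the $6N$-gon which contain no diameter and are invariant under rotation by $N$. A diagonal $\{x,x+\ell\}$ with $N<\ell<3N$ crosses its rotation. The orbits of those with $\ell\leq N$ are the arcs of $S_N$ not ending on the hole. For these, Lemma \ref{compatible} gives the conditions of Proposition \ref{rigid}.
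\end{proof}

\section{Enumeration in finite type}\label{seccount}

A base $x$ of a pattern is in one of three states: its block is $x$, $s_x$ or $s_{x-1}$. Index rows by the state at the start of a segment and columns by the state at its end, in this order. By (P2) and (P3), the even and odd segments are counted according to length by the matrices
\[
W_0=\begin{pmatrix}z^2&z^2&0\\0&z^4&z^4\\z^2&z^2&z^4\end{pmatrix},\qquad
W_1=\begin{pmatrix}0&0&z^3\\z^3&z^3&z^5\\0&z^3&z^3\end{pmatrix}.
\]
Let $U$ be the unique matrix of power series without constant term such that
\[
U=W_1+W_0U+UW_0+U^3 .
\]
We write $[z^j]$ for the coefficient of $z^j$, and a prime for the derivative.

\begin{prop}
The number of maximal rigid objects is:
\begin{enumerate}
\item $[z^{2n-1}]\tr(W_1'U+W_0'U^2)$ for $\C(A_n)$, $n\geq3$;
\item $n\,[z^{2n}]\tr U^2$ for a Brauer tree with $n\geq3$ edges and one exceptional vertex;
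\item $N\,[z^N]\tr U$ in the case $3N=2r-3$ of Corollary \ref{symmetric};
\item $k\,[z^k]\tr\bigl(U+2U\sum_{j\geq1}(W_0+U^2)^j\bigr)$ for $\C(D_r)$, where $k=2r-3$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a disc without cone points cut off by a long arc. Count its patterns and tilings by the length of its boundary interval and the states at the two ends. The tile next to the arc is of type I, of type II with its segment first or last, or of type III. So the generating matrix is $U$. Taking a trace closes up the boundary.

In (1), distinguish the segment covering the boundary edge from $0$ to $1$. Its tile has type I or II, and a segment of length $d$ has $d$ possible positions. In (2), decompose along the unique tile of type IV. There are $2n$ positions for a chosen vertex of this tile, and two choices of vertex. In (3), decompose along the loop, which has $N$ positions. In (4), the two terms correspond to the two cases of Theorem \ref{typeD}. In the second, the arc $\omega$ has $k$ positions and contributes $U$, each even sector contributes $W_0+U^2$, and there are two labellings.
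\end{proof}

For example, $\C(A_3)$, $\C(A_4)$ and $\C(A_5)$ have $6$, $32$ and $130$ maximal rigid objects, while $\C(D_4)$ and $\C(D_5)$ have $40$ and $252$.

\end{document}
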